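\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}

\title{Geodesic Algebras of Bordered Surfaces\\ and Points on a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chekhov's theorem that the Poisson algebra of geodesic functions of a bordered surface does not depend on how the marked points are distributed among the boundary components. The spines of all these surfaces provide coordinates on a single space of configurations of points on a circle. On this space, the geodesic functions and the Poisson bracket are given by formulas that mention no spine, so the isomorphism is the identity map. The flips of pending edges appear as changes of coordinates, and on a suitable spine they realize any redistribution of the marked points.
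\end{abstract}

\section{Introduction}

The graph description of Teichm\"uller spaces \cite{Pen87,Fock} expresses geodesic functions as traces of products of $2\times2$ matrices, in coordinates that have constant Poisson brackets. Chekhov \cite{Ch07} extended it to surfaces with marked points on the boundary by adding one pending edge to the graph for each marked point. He proved \cite[Section~3.3]{Ch07} that moving marked points between boundary components does not change the Poisson algebra of geodesic functions, the isomorphism being given by flips of pending edges. He later interpreted the ends of these edges as orbifold points of order two \cite{Ch09a}.

The original proof and its later versions \cite{Ch09b,ChSh,ChM} proceed one flip at a time. There are two kinds of flip. For each kind one checks that the bracket is preserved, and one checks a matrix identity for each way a path can cross the flipped region. One must also know that flips connect the graphs in question.

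Our purpose is to prove the theorem without these checks and without the connectivity of flips. In Section~\ref{s:graph}, we realize any two spines as coordinate systems on one space, on which the geodesic functions are the traces of a representation. This uses the classification of surfaces, the orbifold interpretation of \cite{Ch09a}, and the description of shear coordinates by configurations on a circle due to Penner \cite{Pen93} and to Fock and Goncharov \cite{FG}.

In Section~\ref{s:algebra}, we write the bracket on this space without reference to a spine and deduce the theorem. The idea of obtaining the bracket from points on a circle goes back to Labourie's swapping algebra \cite{Lab}. The closest work is that of Sun \cite{Sun1,Sun2}, who identified the Fock--Goncharov bracket of a polygon with the swapping bracket, reproved in this way its independence of the triangulation, and described the passage to surfaces. We use instead the elementary expression \eqref{pairing}. It reduces the identification to the single line \eqref{oneline}, and its sum over the orbifold group treats inner and pending edges alike. Its kernel is the $\mathfrak{sl}_2$ Casimir element acting on two points, a term familiar from the Fock--Rosly construction \cite{FR}. The piecewise quadratic vector fields in the proof are known as wavelets \cite{MP} or infinitesimal diamond shears \cite{SWW}. No result of the papers just mentioned is assumed.

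\section{Graph description and configurations on a circle}\label{s:graph}

\subsection{Spines and geodesic functions}

We recall the definitions of \cite{Ch07}. The surface $\Sigma_{g,\delta}$ has genus $g$ and $s\ge1$ boundary components, with $\delta_k\ge0$ marked points on the $k$th one. We put $n=\sum_k\delta_k$. A \emph{spine} of $\Sigma_{g,\delta}$ is a connected fat graph $\Gamma$ of genus $g$ with $s$ faces, whose vertices have valence three or one, at least one having valence three. The edges ending at one-valent vertices are \emph{pending}, and $\delta_k$ of them point into the $k$th face. The other edges are \emph{inner}. We put $m_\alpha=2$ for a pending edge $\alpha$ and $m_\alpha=1$ for an inner one.

Each edge carries a real coordinate $Z_\alpha$. The Poisson bracket on the coordinate space $\RR^{E(\Gamma)}$ is
\begin{equation}\label{bracket}
\{Z_\alpha,Z_\beta\}_\Gamma=c_{\alpha\beta}-c_{\beta\alpha},
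\end{equation}
where $c_{\alpha\beta}$ counts the corners at three-valent vertices in which $\beta$ follows $\alpha$ clockwise. (The opposite convention changes the sign of all brackets.) Set
\[
X_Z=\begin{pmatrix}0&-e^{Z/2}\\ e^{-Z/2}&0\end{pmatrix},\quad
R=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\quad L=R^2,\quad
F=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
A \emph{closed path} turns right or left at each three-valent vertex. When it enters a pending edge, it runs to the end and back, which contributes the matrix $X_ZFX_Z=X_{2Z}$. If a closed path $\gamma$ visits the edges $\alpha_1,\dots,\alpha_l$, with the turn $M_i\in\{R,L\}$ after $\alpha_i$, its \emph{geodesic function} is
\begin{equation}\label{G}
G_\gamma=\tr\bigl(M_lX_{x_l}\cdots M_1X_{x_1}\bigr),\qquad x_i=m_{\alpha_i}Z_{\alpha_i}.
\end{equation}
The matrices $RX_x$ and $LX_x$ have positive diagonal and nonpositive off-diagonal entries, so $G_\gamma>0$. We let $\cA(\Gamma)$ denote the Poisson algebra generated by all the $G_\gamma$.

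\subsection{One group for all spines}

We draw the boundary $\RP$ of the hyperbolic plane $\HH$ so that its positive direction is clockwise, and put $P=\mathbb Q\cup\{\infty\}$. By a \emph{triangulation} $T$ we mean an increasing union of finite triangulated ideal polygons whose vertex sets have union $P$. The Farey triangulation is an example. Every edge of $T$ is the diagonal of a quadrilateral made of two triangles, and the dual graph $T^*$ is a three-valent tree.

Throughout, $\Pi$ is a subgroup of finite index in $PSL(2,\ZZ)$ with no elements of order three. If $\Pi$ preserves $T$, it acts freely on the triangles, with finitely many orbits because $\HH/\Pi$ has finite area. The stabilizer of an edge is then trivial or generated by a half-turn. Thus $T^*/\Pi$ is a spine, and $m_\alpha$ is the order of the stabilizer of an edge lying over $\alpha$.

\begin{lemma}\label{l:group}
If two spines $\Gamma_1$, $\Gamma_2$ have the same $g$, $s$ and $n$, then $\Gamma_i=T_i^*/\Pi$ for one group $\Pi$ and two $\Pi$-invariant triangulations $T_1$, $T_2$.
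\end{lemma}

\begin{proof}
Place an ideal triangle on each three-valent vertex of $\Gamma_i$. Glue together the two sides dual to each inner edge, and fold the side dual to each pending edge onto itself, always with zero shear. The result is a complete hyperbolic orbifold $O_i$ of genus $g$ with $s$ cusps and $n$ cone points of angle $\pi$. Its triangles develop onto the Farey triangulation $T_1$. Hence $O_i=\HH/\Pi_i$ and $\Gamma_i=T_1^*/\Pi_i$ for a group $\Pi_i$ of the above kind.

By the classification of surfaces, there is an orientation-preserving diffeomorphism $O_2\to O_1$ that matches the cusps and the cone points and is an isometry near them. It lifts to a bi-Lipschitz homeomorphism $h$ of $\HH$ with $h\Pi_2h^{-1}=\Pi_1$. Like every quasiconformal homeomorphism of $\HH$, the map $h$ extends to an orientation-preserving homeomorphism of $\RP$ \cite{Ahl}. We have $h(P)=P$, since $P$ is the set of parabolic fixed points of either group. Take $\Pi=\Pi_1$, and let $T_2$ have the edges $h(p)h(q)$, where $pq$ runs over the edges of $T_1$.
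\end{proof}

\subsection{Shear coordinates and traces}

A \emph{configuration} is an injection $\xi\colon P\to\RP$, $v\mapsto\xi_v$, that preserves the cyclic order. Let $\cT(\Pi)$ be the set of configurations satisfying
\[
\xi\circ\gamma=\rho(\gamma)\circ\xi\qquad(\gamma\in\Pi)
\]
for some $\rho\colon\Pi\to PSL(2,\RR)$, taken modulo $PSL(2,\RR)$. The configuration determines $\rho$, so $|\tr\rho(\gamma)|$ is a function on $\cT(\Pi)$.

Let $a=pr$ be an edge of a triangulation $T$, and let $p,q,r,u$ be the vertices of its quadrilateral in cyclic order. The \emph{shear} of a configuration along $a$ is
\begin{equation}\label{shear}
x_a=\log\left|\frac{\xi_p-\xi_q}{\xi_q-\xi_r}\right|+\log\left|\frac{\xi_r-\xi_u}{\xi_u-\xi_p}\right|.
\end{equation}
Equivalently, an element of $PSL(2,\RR)$ takes $(\xi_p,\xi_q,\xi_r,\xi_u)$ to $(\infty,-1,0,e^{x_a})$.

\begin{lemma}\label{l:trace}
Let $\Gamma=T^*/\Pi$. The equations $x_a=m_\alpha Z_\alpha$, for $a$ lying over $\alpha$, identify $\cT(\Pi)$ with $\RR^{E(\Gamma)}$. Closed paths in $\Gamma$ correspond to conjugacy classes of elements $\gamma\in\Pi$ of infinite order, and
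\begin{equation}\label{trace}
G_\gamma=|\tr\rho(\gamma)|.
\end{equation}
\end{lemma}

\begin{proof}
Place one triangle and attach the others one at a time. Each prescribed real shear gives exactly one position for the new vertex in the correct arc. Configurations modulo $PSL(2,\RR)$ thus correspond to arbitrary families $(x_a)$. The shears of $\xi\circ\gamma$ are $(x_{\gamma a})$, so $\cT(\Pi)$ corresponds to the $\Pi$-invariant families.

A closed path lifts to a line in $T^*$, which a unique $\gamma\in\Pi$ translates by one period. Conversely, an element of infinite order fixes no point of the tree $T^*$, so it translates a unique line. This gives the correspondence.

For a triangle $pqr$ of $T$, listed in cyclic order, let $N_{pqr}\in PSL(2,\RR)$ take $(\xi_p,\xi_q,\xi_r)$ to $(\infty,-1,0)$. We attach $N_{pqr}$ to the side $pr$ of this triangle. The map $X_x$ is $t\mapsto-e^x/t$, and $R$ sends $\infty\mapsto-1\mapsto0\mapsto\infty$. Therefore
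\[
X_{x_a}N_{pqr}=N_{rup},\qquad RN_{pqr}=N_{rpq},\qquad LN_{pqr}=N_{qrp}.
\]
These three operations are crossing the side $pr$ and, having entered through $pr$, turning right or left. The product in \eqref{G} thus takes the initial $N_{pqr}$ to $N_{\gamma p,\gamma q,\gamma r}=N_{pqr}\,\rho(\gamma)^{-1}$. It is therefore conjugate to $\rho(\gamma)^{-1}$ in $PSL(2,\RR)$, and \eqref{trace} follows because $G_\gamma>0$.
\end{proof}

\section{Algebras of geodesic functions}\label{s:algebra}

\subsection{Poisson structure without a spine}

An \emph{observable} is a smooth $PSL(2,\RR)$-invariant function $f$ of finitely many points $\xi_v$ of a configuration. Every shear of every triangulation is an observable. Since $P$ is countable, we can move any configuration so that all the $\xi_v$ are finite. With $\partial_v=\partial/\partial\xi_v$, invariance gives
\begin{equation}\label{inv}
\sum_v Q(\xi_v)\,\partial_vf=0\qquad\text{for every polynomial $Q$ of degree at most two.}
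\end{equation}
Write $t_+=\max(t,0)$ and define
\begin{equation}\label{pairing}
\langle f_1,f_2\rangle=\sum_{v,w\in P}(\xi_w-\xi_v)_+^2\;\partial_vf_1\,\partial_wf_2 .
\end{equation}
This pairing is skew-symmetric by \eqref{inv}, because $t_+^2+(-t)_+^2=t^2$.

For edges $a,b$ of a triangulation, put $\varepsilon(a,b)=1$ if $b$ follows $a$ clockwise around a triangle, $\varepsilon(a,b)=-1$ if $a$ follows $b$, and $\varepsilon(a,b)=0$ otherwise.

\begin{lemma}\label{l:key}
In every triangulation, $\langle x_a,x_b\rangle=\varepsilon(a,b)$.
\end{lemma}

\begin{proof}
We write $v$ for $\xi_v$. Let $a=pr$ have the quadrilateral $pqru$. Then
\[
\langle x_a,x_b\rangle=\sum_wV(w)\,\partial_wx_b,\qquad
V(t)=\sum_{v\in\{p,q,r,u\}}(t-v)_+^2\,\partial_vx_a .
\]
The function $V$ vanishes to the left of the four points, and by \eqref{inv} also to their right. So on each of the four closed arcs into which they divide $\RP$, it is a single polynomial of degree at most two. On passing $v$, this polynomial increases by $(t-v)^2\partial_vx_a$.

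If $a$ and $b$ share no triangle, all four vertices of the quadrilateral of $b$ lie on one of these arcs, and the sum vanishes by \eqref{inv}. By skew-symmetry, it remains to treat the case where $b$ follows $a$, and we may label the vertices so that $b=pq$. Three vertices of the quadrilateral of $b$ lie on the arc from $p$ to $q$, and the fourth is $r$. By \eqref{inv}, we may subtract from $V$ the polynomial belonging to this arc. Only the term $w=r$ survives, and it equals
\begin{equation}\label{oneline}
(r-q)^2\,\partial_qx_a\,\partial_rx_b
=(r-q)^2\cdot\frac{p-r}{(q-p)(q-r)}\cdot\frac{q-p}{(r-q)(r-p)}=1,
\end{equation}
as required.
\end{proof}

The group $\Pi$ acts on observables by $(\gamma f)(\xi)=f(\xi\circ\gamma)$.

\begin{lemma}\label{l:bracket}
Let $\Gamma=T^*/\Pi$. Observables restrict to smooth functions on $\cT(\Pi)=\RR^{E(\Gamma)}$, and there
\begin{equation}\label{average}
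\{f_1,f_2\}_\Gamma=\sum_{\gamma\in\Pi}\langle\gamma f_1,f_2\rangle ,
\end{equation}
with only finitely many nonzero terms.
\end{lemma}

\begin{proof}
The points on which an observable depends lie in a finite polygon of $T$. The observable is therefore a smooth function of the shears of the diagonals of that polygon. We have $\gamma x_a=x_{\gamma a}$, and this takes the same value as $x_a$ on $\cT(\Pi)$. By the chain rule, it thus suffices to take $f_1=x_a$ and $f_2=x_b$, with $a$ and $b$ lying over edges $\alpha$ and $\beta$ of $\Gamma$.

Since $\Pi$ acts freely on triangles, a corner of $\Gamma$ in which $\beta$ follows $\alpha$ has $m_\beta$ lifts whose second side is $b$. The first side of such a lift is $\gamma a$ for $m_\alpha$ elements $\gamma$. By Lemma~\ref{l:key} and \eqref{bracket}, the right-hand side of \eqref{average} is therefore
\[
\sum_{\gamma\in\Pi}\varepsilon(\gamma a,b)=m_\alpha m_\beta(c_{\alpha\beta}-c_{\beta\alpha})=\{x_a,x_b\}_\Gamma .\qedhere
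\]
\end{proof}

\subsection{Flips as changes of coordinates}\label{ss:flip}

This subsection is needed only to put the isomorphism into the explicit form given in \cite{Ch07}.

Let $\alpha$ be an edge of $\Gamma=T^*/\Pi$ that is not a loop. The quadrilaterals $pqru$ of its lifts $pr$ do not overlap, and replacing $pr$ by $qu$ in all of them gives another $\Pi$-invariant triangulation. If $\alpha$ is inner, the spine undergoes the usual Whitehead move. If $\alpha$ is pending, a half-turn identifies $pq$ with $ru$, so the triangles $pqr$ and $qru$ give the same three edges of the spine in opposite cyclic orders. The pending edge then passes to the other side of the two edges at its root. This is the \emph{flip of a pending edge} of \cite[Section~3.2.2]{Ch07}.

\begin{lemma}\label{l:flip}
Put $\phi(x)=\log(1+e^x)$ and $x=x_{pr}$. The new diagonals have shear $-x$. Each flipped quadrilateral adds $\phi(x)$ to the shears of its sides $pq$, $ru$ and $-\phi(-x)$ to those of $qr$, $up$. In particular, flipping a pending edge with coordinate $Z$ gives
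\begin{equation}\label{pending}
(Y_1,Y_2,Z)\longmapsto\bigl(Y_1-\phi(-2Z),\ Y_2+\phi(2Z),\ -Z\bigr),
\end{equation}
where $Y_1$ and $Y_2$ are the coordinates of the edges under $qr$ and $pq$. If these edges coincide, the two increments are added.
\end{lemma}

\begin{proof}
Formula \eqref{shear} has one term for each adjacent triangle, so the contributions of different quadrilaterals add. The vertex opposite $pq$ changes from $r$ to $u$, and the vertex opposite $qr$ changes from $p$ to $u$. With the four points at $(\infty,-1,0,e^x)$, the increments are $\log(1+e^x)$ and $\log\bigl(e^x/(1+e^x)\bigr)$, and $x_{qu}=-x$. The other two sides follow by symmetry.

For a pending edge, $x=2Z$. If the edge with coordinate $Y_i$ is also pending, its lift has shear $2Y_i$ and receives the same increment from both sides. So \eqref{pending} holds in this case too.
\end{proof}

\subsection{Redistribution of marked points}

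\begin{theorem}\label{main}
Let $\Sigma_{g,\delta^1}$ and $\Sigma_{g,\delta^2}$ have the same number of boundary components and the same total number of marked points.
\begin{itemize}
\item[\rm(a)] For any spines $\Gamma_1$, $\Gamma_2$ of these surfaces, there is a Poisson diffeomorphism $\Phi\colon\RR^{E(\Gamma_1)}\to\RR^{E(\Gamma_2)}$ whose pull-back takes the geodesic functions of $\Gamma_2$ onto those of $\Gamma_1$. Hence the Poisson algebras $\cA(\Gamma_1)$ and $\cA(\Gamma_2)$ are isomorphic. In particular, the algebra of a bordered surface does not depend on its spine.
\item[\rm(b)] For suitable spines, $\Phi$ can be taken to be a composition of $\frac12\sum_k|\delta^1_k-\delta^2_k|$ flips \eqref{pending} of pending edges.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Write $\Gamma_i=T_i^*/\Pi$ by Lemma~\ref{l:group}. Let $\Phi$ be the identity map of $\cT(\Pi)$, written in the two coordinate systems of Lemma~\ref{l:trace}. The coordinates of both systems are observables, so $\Phi$ is a diffeomorphism. The right-hand sides of \eqref{trace} and \eqref{average} involve no triangulation, so $\Phi$ preserves the geodesic functions and the bracket.

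(b) The argument just given applies to any two $\Pi$-invariant triangulations, and hence to the flips \eqref{pending}. It remains to choose the spine. We may assume $\delta^1\ne\delta^2$, so $s\ge2$.

Starting from $\delta^1$, repeatedly move points from a component $i$ that has too many to a component $j$ that has too few, until one of the two has the number prescribed by $\delta^2$. That component is never used again, so the pairs $ij$ that occur form a forest. Draw this forest on a closed surface of genus $g$, with $s$ punctures as its vertices. Extend it to an ideal triangulation and take the dual fat graph; if $(g,s)=(0,2)$, take a circle instead. For every pair $ij$ in the forest, some edge of this graph separates the faces $i$ and $j$.

For each point to be moved from $i$ to $j$, root a pending edge on that edge, pointing into the face $i$. Add $\min(\delta^1_k,\delta^2_k)$ further pending edges in each face $k$. We obtain a spine of $\Sigma_{g,\delta^1}$, and flipping each pending edge of the first kind once turns it into a spine of $\Sigma_{g,\delta^2}$.
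\end{proof}

\begin{example}
A spine of the annulus with one marked point consists of a loop $Y$ and a pending edge $Z$. The flip \eqref{pending} reads $(Y,Z)\mapsto(Y+2Z,-Z)$. It carries the marked point to the other boundary component and exchanges the expressions $2\cosh(Y/2)$ and $2\cosh(Z+Y/2)$ for the two boundary geodesic functions.
\end{example}

\begin{remark}
One may also want a chain of flips between two spines given in advance. It is classical that any two ideal triangulations of a fixed surface with fixed marked points, in the interior or on the boundary, are joined up to isotopy by finitely many flips of interior arcs \cite{Hat}. Dually, any two spines with the \emph{same} $g$ and $\delta$ are joined by Whitehead moves on inner edges. Together with (b) and Section~\ref{ss:flip}, this shows that $\Phi$ in (a) can always be chosen as a composition of flips. The proof of Theorem~\ref{main} does not use this fact.
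\end{remark}

\section{Conclusion}

The space $\cT(\Pi)$, its geodesic functions \eqref{trace} and its bracket \eqref{average} are defined by the group $\Pi$ alone. The distribution of marked points enters only through the choice of an invariant triangulation, that is, through the choice of coordinates. The invariance of the traces and of the bracket under both kinds of flip, from which the earlier proofs start, is here a consequence. Like the theorem it proves, the argument is classical, and we make no claim about the quantum algebras of \cite{Ch07}.

\end{document}
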